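\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Hypersurfaces embeddable into hyperquadrics]{On the differential equation of real hypersurfaces embeddable into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kossovskiy and Xiao proved that the defining functions of Levi-nondegenerate real-analytic hypersurfaces in $\C^{n+1}$ which embed transversally into a hyperquadric in $\C^{N+1}$ satisfy a non-trivial algebraic partial differential equation depending only on $n$ and $N$. Their proof uses the differential equations of the Segre family and generalized Wronskians.

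We prove this theorem in about a page, by implicit differentiation and the parameter count of Poincar\'e and Forstneri\v c. Levi-nondegeneracy is not needed. For fixed $n$ the equation has order $O(N^{1/n})$, which is the optimal rate; the previous bound was superexponential in $N$. The same bound holds for the degree from which on a generic real-algebraic hypersurface is not embeddable. We also give an equation in closed form, as a single determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M\subset\C^{n+1}$, $n\ge1$, be a real-analytic hypersurface. When $M$ is Levi-nondegenerate, the theory of Chern and Moser \cite{CM} decides whether it is locally equivalent to a hyperquadric. Much less is known about transversal holomorphic embeddings of $M$ into a hyperquadric
\begin{equation}\label{quadric}
\Q=\Bigl\{\im W=\sum_{j=1}^N\varepsilon_j|Z_j|^2\Bigr\}\subset\C^{N+1},\qquad \varepsilon_j=\pm1,
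\end{equation}
of higher dimension. By a theorem of Webster \cite{We}, every Levi-nondegenerate real-algebraic hypersurface has such an embedding for some $N$. On the other hand, Forstneri\v c \cite{Fo1} and Faran \cite{Fa} found that strictly pseudoconvex real-analytic hypersurfaces need not embed into any sphere, and Forstneri\v c \cite{Fo2} showed that the germs embeddable into hyperquadrics form a set of the first Baire category. Explicit non-embeddable hypersurfaces were constructed by Zaitsev \cite{Za}. These results lead to the following question.

\smallskip
\noindent{\bf Problem.} {\em For fixed $n$ and $N$, find an equation satisfied by the defining functions of all hypersurfaces in $\C^{n+1}$ that embed transversally into a hyperquadric in $\C^{N+1}$.}
\smallskip

Kossovskiy and Xiao \cite{KX} showed that there is an algebraic partial differential equation with this property. The purpose of this paper is to give a short proof of their theorem.

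To state it, we denote the coordinates in $\C^n\times\C$ by $(z,w)=(x+iy,u+iv)$ and put $t=(x,y,u)\in\R^{2n+1}$. We consider hypersurfaces
$$M=\{v=\varphi(z,\bar z,u)\}=\{v=\varphi(t)\},$$
where $\varphi$ is real-analytic on a connected open set. A {\em shift-invariant differential-algebraic operator} of order at most $k$ is an expression
$$D(\varphi)=P\bigl((\partial^\alpha\varphi)_{1\le|\alpha|\le k}\bigr),$$
where $P$ is a polynomial with constant complex coefficients. It makes no difference whether one differentiates in $(x,y,u)$ or in $(z,\bar z,u)$. The operator is {\em non-zero} if $P\ne0$. In that case $D(\psi)\not\equiv0$ for some real polynomial $\psi$ of degree at most $k$, because the derivatives of $\psi$ at a point can take arbitrary real values.

Let $\mu(n,N)$ be the least positive integer $k$ such that
\begin{equation}\label{count}
\binom{k+2n+1}{2n+1}-1>2(N+1)\binom{k+n+1}{n+1}.
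\end{equation}
It exists because the two sides are polynomials in $k$ of degrees $2n+1>n+1$.

\begin{theorem}\label{T1}
Let $N\ge n\ge1$. There is a non-zero shift-invariant differential-algebraic operator $D=D(n,N)$, of order at most $\mu(n,N)$, with the following property. Suppose that a holomorphic map $F$, defined near a point $p_0$ of a real-analytic hypersurface $M=\{v=\varphi(z,\bar z,u)\}\subset\C^{n+1}$, sends $M$ into a hyperquadric $\Q\subset\C^{N+1}$ of any signature and is transversal to $\Q$ at $p_0$. Then
$$D(\varphi)\equiv0.$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{KX}, where it is also assumed that $F$ is an embedding and that $M$ has a Levi-nondegenerate point. Transversality can be weakened as well, see Remark \ref{weak}.
\end{remark}

\begin{remark}
We check in Appendix I that
\begin{equation}\label{bound}
\mu(1,N)=6N+4,\qquad \mu(n,N)\le\bigl\lceil(2n+1)(2N+3)^{1/n}\bigr\rceil,
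\end{equation}
and that the exponent $1/n$ cannot be lowered for any choice of $D$. The general bound in \cite{KX} grows faster than exponentially in $N$. For $n=1$, $N=2$ the order obtained there is $18$, while $\mu(1,2)=16$.
\end{remark}

\begin{remark}
As in \cite{KX}, the result is effective: the coefficients of $D$ are found by solving an explicit linear system (Appendix I). In Appendix II we also write down, in closed form, an operator of higher order with the same property. Neither appendix is needed for the proof of Theorem \ref{T1}.
\end{remark}

As an application we recover \cite[Theorem 2]{KX}, with the degree bound \eqref{bound}.

\begin{theorem}\label{T2}
Let $N\ge n\ge1$ and $d\ge\mu(n,N)$. For a Zariski generic real polynomial $G$ of degree $d$ on $\C^{n+1}=\R^{2n+2}$, no germ of a real-analytic hypersurface contained in $\{G=0\}$ admits a transversal holomorphic map into a hyperquadric in $\C^{N+1}$.
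\end{theorem}

Our main tool is the count \eqref{count}: a function of $2n+1$ variables has more derivatives than any fixed number of holomorphic functions of $n+1$ variables. This idea is not new. It goes back to Poincar\'e \cite{Po} and is the basis of Forstneri\v c's category theorems. The closest earlier statement is \cite[Lemma 1.3]{Fo2}: after the source, the target and the map have been normalized at a point, the jet of the source is a polynomial function of the jets of the other two. The passage from such a count to a differential equation is classical in the theory of superpositions of analytic functions; see Hilbert \cite[Problem 13]{Hi}, Ostrowski \cite{Os} and Beloshapka \cite{Be}.

What we add is the observation that the count can be made with no normalization, at all points at once and in the given coordinates, and that it then proves Theorem \ref{T1} outright. The proof in \cite{KX} passes to the PDE system of the Segre family, separates cases according to the affine span of $F$, proves two non-vanishing statements by means of generalized Wronskians and differentially transcendental functions, and then returns to $\varphi$ through the complex defining function. None of these steps is needed below. We use only the chain rule and the fact that more than $q$ rational functions of $q$ variables are algebraically dependent.

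\section{Preliminaries}

\subsection{Transversality}\label{trans}

Near any of its points, a nondegenerate real hyperquadric takes the form \eqref{quadric} after a projective change of coordinates. Let $F=(f_1,\dots,f_N,g)$ be a holomorphic map sending $M$ into $\Q$. Then
$$r=\im g-\sum_{j=1}^N\varepsilon_j|f_j|^2$$
vanishes on $M$. The map is {\em transversal} at $p\in M$ if the image of $dF_p$ is not contained in $T_{F(p)}\Q$, that is, if $dr(p)\ne0$. Since $r_{t_j}=-r_v\varphi_{t_j}$ on $M$, this means that $r_v(p)\ne0$.

Whatever the signs $\varepsilon_j$ are, $r$ has the form
\begin{equation}\label{form}
r=a_0+\bar b_0+\sum_{j=1}^Na_j\bar b_j,\qquad a_j,\,b_j\ \text{holomorphic}.
\end{equation}
Indeed, take $a_0=b_0=g/2i$, and $a_j=-\varepsilon_jf_j$, $b_j=f_j$ for $j\ge1$.

\subsection{Implicit differentiation}

We record a standard formula from calculus.

\begin{lemma}\label{implicit}
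Let $r(t,v)$ be a smooth complex-valued function such that $r=0$ and $r_v\ne0$ on the graph $v=\varphi(t)$. Then on this graph
$$\partial^\alpha\varphi=\frac{P_\alpha}{r_v^{2|\alpha|-1}},\qquad|\alpha|\ge1,$$
where $P_\alpha$ is a universal homogeneous polynomial of degree $2|\alpha|-1$, with integer coefficients, in the derivatives of $r$ of orders $1,\dots,|\alpha|$.
\end{lemma}

\begin{proof}
We have $\varphi_{t_j}=-r_{t_j}/r_v$. Hence differentiation in $t_j$ along the graph is given by the operator $r_v^{-1}(r_v\partial_{t_j}-r_{t_j}\partial_v)$. If $P$ is homogeneous of degree $s$ in the derivatives of $r$, this operator takes $P/r_v^s$ to $\tilde P/r_v^{s+2}$, where $\tilde P$ is homogeneous of degree $s+2$, and it raises the order of the derivatives by at most one. The lemma follows by induction on $|\alpha|$.
\end{proof}

\section{Real-analytic hypersurfaces embeddable into hyperquadrics}\label{main}

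The case $n=1$, $N=2$ shows the whole argument. The six functions $a_j,\bar b_j$ in \eqref{form} have $6\cdot153=918$ complex derivatives of order at most $16$. The function $\varphi$ has $968$ derivatives of orders $1,\dots,16$. The latter are fixed rational functions of the former, so they satisfy a polynomial relation. In general only the numbers change.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $k=\mu(n,N)$. By Section \ref{trans}, near $p_0$ there is a function $r$ of the form \eqref{form} with $r=0$ and $r_v\ne0$ on $M$. Let $X=(X_1,\dots,X_q)$ be the list of the functions
$$\partial^\beta a_j,\quad\overline{\partial^\beta b_j},\qquad 0\le j\le N,\quad 0\le|\beta|\le k,$$
where $\partial^\beta$ denotes complex differentiation in $z_1,\dots,z_n,w$. Its length $q$ is the right-hand side of \eqref{count}.

By the Leibniz rule and the Cauchy--Riemann equations, every derivative of $r$ in $(t,v)$ of order at most $k$ is a universal polynomial in $X$. In particular $r_v=\Delta(X)$ for a non-zero polynomial $\Delta$. Lemma \ref{implicit} therefore gives
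\begin{equation}\label{rational}
\partial^\alpha\varphi=R_\alpha(X)\quad\text{on $M$ near $p_0$},\qquad1\le|\alpha|\le k,
\end{equation}
where the $R_\alpha$ are rational functions of $q$ variables, with powers of $\Delta$ as denominators, which depend only on $n$ and $N$.

The number of the $R_\alpha$ is the left-hand side of \eqref{count}, so it exceeds $q$. Hence they are algebraically dependent: there is a non-zero polynomial $P$, depending only on $n$ and $N$, with $P((R_\alpha)_\alpha)=0$. Put
$$D(\varphi)=P\bigl((\partial^\alpha\varphi)_{1\le|\alpha|\le k}\bigr).$$
By \eqref{rational}, $D(\varphi)$ vanishes near $p_0$. Being real-analytic, it vanishes identically.
\end{proof}

\begin{remark}\label{weak}
Instead of transversality, it is enough to assume that $F$ does not send a full neighborhood of $p_0$ in $\C^{n+1}$ into $\Q$. Indeed, then $r=A\cdot(v-\varphi)^m$ with $m\ge1$ and $A|_M\not\equiv0$. The function $\tilde r=\partial_w^{m-1}r$ is again of the form \eqref{form}, it vanishes on $M$, and on $M$ we have
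$$\tilde r_v=m!\,A\,\lambda^{m-1},\qquad\lambda=\partial_w(v-\varphi)=-\tfrac12(i+\varphi_u)\ne0.$$
So the proof applies to $\tilde r$ near a point of $M$ where $A\ne0$.
\end{remark}

\section{The real-algebraic case}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $D$ be the operator of Theorem \ref{T1}, and let $V$ be the space of real polynomials $G(t,v)$ of degree at most $d$. By Lemma \ref{implicit} there are an integer $m$ and a universal polynomial $E(G)$ in the derivatives of $G$ such that
\begin{equation}\label{E}
E(G)=G_v^m\,D(\varphi)
\end{equation}
on every graph $v=\varphi(t)$ contained in $\{G=0,\ G_v\ne0\}$. Increasing $m$, we may assume that $G_v$ divides $E(G)$. Fix $e\ge1$ such that $E(G)$ has degree at most $e$ in $(t,v)$ for all $G\in V$. Let $U\subset V$ be the set of those $G$ for which the linear map
\begin{equation}\label{sylvester}
(A,B)\mapsto AG+BE(G),\qquad A,B\in\C[t,v],\quad\deg A<e,\quad\deg B<d,
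\end{equation}
is injective. The matrix of this map depends polynomially on $G$, so $U$ is Zariski open.

The set $U$ is not empty. Since $d\ge\mu(n,N)$, a generic real polynomial $\psi(t)$ of degree $d$ has $D(\psi)\not\equiv0$. Then $G=v-\psi$ is irreducible of degree $d$, and by \eqref{E} it does not divide $E(G)$. So $AG+BE(G)=0$ implies that $G$ divides $B$, whence $B=0$ and $A=0$.

Now let $G\in U$. Then $G\ne0$, and $G$ and $E(G)$ have no non-constant common factor $C$, since otherwise $(E(G)/C,-G/C)$ would lie in the kernel of \eqref{sylvester}. Their common zero set in $\C^{2n+2}$ thus has dimension at most $2n$, and contains no real-analytic hypersurface of $\R^{2n+2}$.

Suppose that a germ $M\subset\{G=0\}$ had a transversal holomorphic map into a hyperquadric in $\C^{N+1}$. Shrinking $M$, we may assume the map to be transversal at every point. At the points of $M$ where $G_v=0$ we have $E(G)=0$. Near any other point $M$ is a graph, and $E(G)=0$ by \eqref{E} and Theorem \ref{T1}. So both $G$ and $E(G)$ vanish on $M$, a contradiction.
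\end{proof}

\section{Appendix I: explicit bounds}

We first verify \eqref{bound}. Put $B=\binom{k+n+1}{n+1}$. Then
$$\binom{k+2n+1}{2n+1}=B\prod_{j=n+2}^{2n+1}\frac{k+j}{j}>B\Bigl(\frac{k}{2n+1}\Bigr)^n.$$
If $k\ge(2n+1)(2N+3)^{1/n}$, the last expression is at least $(2N+2)B+1$, which gives \eqref{count}. For $n=1$, condition \eqref{count} reads $(k-6N-3)B>3$, that is, $k\ge6N+4$.

Next we show how to compute $D$. In the notation of Section \ref{main}, the derivatives of $r$ have degree at most $2$ in $X$. By Lemma \ref{implicit}, $R_\alpha=S_\alpha/S_0$, where $S_0=\Delta^{2k-1}$ and the $S_\alpha$ are explicit polynomials of degree less than $4k$ with coefficients in $\mathbb Z[i]$. Choose any $q+1$ of the $R_\alpha$ and look for a relation $P$ of degree at most $\delta$ between them. The identity $S_0^\delta\,P((R_\alpha)_\alpha)=0$ is a homogeneous linear system for the coefficients of $P$. The number of equations is at most
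$$\binom{4k\delta+q}{q}\le(4k)^q\binom{\delta+q}{q},$$
while the number of unknowns is $\frac{\delta+q+1}{q+1}\binom{\delta+q}{q}$. For $\delta=(q+1)(4k)^q$ there are more unknowns than equations, and any non-zero solution gives an operator $D$ of degree at most $\delta$. This also proves the algebraic dependence used in Section \ref{main}.

Finally, the order of $D$ must grow at least like $N^{1/n}$, even under the hypotheses of \cite{KX}.

\begin{proposition}
Let $k\ge2$ and $N\ge2\binom{k+n}{n}-2$. Suppose that a shift-invariant differential-algebraic operator $D$ of order at most $k$ annihilates the defining functions of all Levi-nondegenerate hypersurfaces in $\C^{n+1}$ that embed transversally into a hyperquadric in $\C^{N+1}$. Then $D$ is zero.
\end{proposition}

\begin{proof}
Let $M=\{v=\varphi\}$ be any hypersurface through $0$ that is Levi-nondegenerate there. Solving its complexified equation for $\bar w$, we obtain holomorphic functions $h_\alpha$ such that
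$$\bar w-\sum_\alpha h_\alpha(z,w)\bar z^\alpha=A\cdot(v-\varphi),\qquad A(0)\ne0.$$
Put $c=1/A(0)$ and
$$r=\re\Bigl(c\bar w-c\sum_{|\alpha|\le k}h_\alpha\bar z^\alpha\Bigr).$$
Then $r$ has the same $k$-jet at $0$ as the defining function $\re(cA)(v-\varphi)$ of $M$. By Lemma \ref{implicit}, $\tilde M=\{r=0\}$ is a graph $v=\tilde\varphi$, where $\tilde\varphi$ has the same $k$-jet at $0$ as $\varphi$. In particular $\tilde M$ is Levi-nondegenerate near $0$. Moreover,
$$r=\im g-\sum_{1\le|\alpha|\le k}\bigl(|f_\alpha^+|^2-|f_\alpha^-|^2\bigr),\qquad g=i(\bar cw-ch_0),\quad f_\alpha^\pm=\tfrac12(z^\alpha\pm ch_\alpha).$$
Hence $F=(f_\alpha^\pm,0,\dots,0,g)$ maps $\tilde M$ transversally into a hyperquadric in $\C^{N+1}$. It is an embedding near $0$, because each $z_j$ is the sum of two of its components and $r_v(0)\ne0$ forces $F_w(0)\ne0$. Thus $D(\varphi)(0)=D(\tilde\varphi)(0)=0$. So the polynomial defining $D$ vanishes on a non-empty open set of real jets, and is zero.
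\end{proof}

\section{Appendix II: a closed formula}

Here we give a second proof that a universal equation exists, which produces it as one determinant. The use of the derivatives $w_l$ below, with weights $2l-1$, and of examples with rapidly growing degrees follows Zaitsev \cite{Za}. The idea of eliminating unknown holomorphic coefficients by a Wronskian is taken from \cite{KX}.

We regard functions on $M$ as functions of $t$, so that $w=u+i\varphi$, and put
$$L=\frac{\partial}{\partial z_1}+\frac{i\varphi_{z_1}}{1-i\varphi_u}\frac{\partial}{\partial u}.$$
This vector field annihilates $\bar z_1,\dots,\bar z_n,\bar w$ and $z_2,\dots,z_n$. Hence $Lh=h_{z_1}+(Lw)h_w$ on $M$ for every smooth function $h$ on $\C^{n+1}$, and the conjugate field $\bar L$ annihilates holomorphic functions. Choose $m$ with
$$2^m>\binom{m^2+N}{N}.$$
Put $w_l=L^lw$, and $w_S=\prod_{l\in S}w_l$ for $S\subset\{1,\dots,m\}$. Define
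$$\mathcal W(\varphi)=\det\bigl(\bar L^jw_S\bigr)_{0\le j<2^m,\ S\subset\{1,\dots,m\}}.$$
Since $w_1=2i\varphi_{z_1}/(1-i\varphi_u)$, multiplying $\mathcal W(\varphi)$ by a suitable power of $1+\varphi_u^2$ gives a shift-invariant differential-algebraic operator.

\begin{theorem}
Under the hypotheses of Theorem \ref{T1} we have $\mathcal W(\varphi)\equiv0$. On the other hand, $\mathcal W(\psi)(0)\ne0$ for
$$\psi=|z|^2+\re\sum_{l=2}^mz_1^l\,\bar z_1^{\,2^{l-1}}.$$
\end{theorem}

\begin{proof}
Let $r$ be as in Section \ref{main}. On $M$ we have $r_w=-\frac12(i+\varphi_u)r_v\ne0$, and $Lr=0$ gives $w_1=-r_{z_1}/r_w$. So $L$ acts as $r_w^{-1}(r_w\partial_{z_1}-r_{z_1}\partial_w)$. As in the proof of Lemma \ref{implicit}, $r_w^{2l-1}w_l$ is then a homogeneous polynomial of degree $2l-1$ in the derivatives of $r$ of positive order with respect to $z_1$ and $w$. By \eqref{form}, each of these derivatives is a polynomial of degree at most one in $\bar b=(\bar b_1,\dots,\bar b_N)$ with holomorphic coefficients. Since $1+3+\dots+(2m-1)=m^2$, we get
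$$w_S=\sum_{|\gamma|\le m^2}c_{S\gamma}\,\bar b^\gamma r_w^{-m^2}$$
with holomorphic $c_{S\gamma}$, and therefore
$$\bar L^jw_S=\sum_{|\gamma|\le m^2}c_{S\gamma}\,\bar L^j\bigl(\bar b^\gamma r_w^{-m^2}\bigr).$$
Thus the matrix $(\bar L^jw_S)$ has rank at most $\binom{m^2+N}{N}<2^m$. Its determinant vanishes near $p_0$, and hence identically.

For the function $\psi$, which does not depend on $u$, we have $w_l=2i\,\partial_{z_1}^l\psi$ and $\bar L^jw_S=\partial_{\bar z_1}^jw_S$. Treat $z_1$ and $\bar z_1$ as independent variables and set $z_1=0$. For $1\le l\le m$, the function $w_l$ becomes a polynomial in $\bar z_1$ of degree exactly $2^{l-1}$. So $w_S$ has degree $\sum_{l\in S}2^{l-1}$, and these degrees take each of the values $0,1,\dots,2^m-1$ once. If the sets $S$ are ordered by degree, the matrix $(\bar L^jw_S)$ at the origin is triangular with non-zero diagonal entries.
\end{proof}

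\end{document}
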